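# The knot DGA from binormal chords

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the knot DGA of a link in $\mathbb R^3$, in all degrees and with all three variables $\lambda,\mu,U$, in terms of straight chords and two skein relations. In particular, we prove Ng's conjecture that the knot DGA is stable tame isomorphic to a DGA generated by binormal chords, whose differential counts bifurcating gradient flow trees. The result holds over $\mathbb Z$ and for the fully noncommutative theory.

## 1. Introduction

### 1.1 Main results

Ng [N1] associated to every knot $K\subset\mathbb R^3$ a differential graded algebra (DGA), well defined up to stable tame isomorphism, whose homology $HC_*(K)$ is knot contact homology. The main theorem of [N2] identifies $HC_0(K)$ with the cord ring of $K$. This ring is generated by paths with ends on $K$, with one skein relation for a path that crosses $K$ and another for a contractible path. In [N2, Section 5.1], Ng conjectured that the same relations, applied to straight cords as they shrink, produce the entire DGA.

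We prove this conjecture, and we include links and the variables that were added to the theory later. All links are smooth and oriented. Let $G$ be the free abelian group on $U$ and on one pair $\lambda,\mu$ for each component of $K$, and let $R=\mathbb Z[G]$. In our algebras $U$ is central, but $\lambda$ and $\mu$ do not commute with the generators.

**Definition 1.1.** A *chord* of $K$ is a directed line segment $(x,z)$ with ends on $K$. It is *binormal* if it is a critical point of the length $\ell$ and $x\ne z$. Fix a Riemannian metric on $K\times K$. A *flow tree* follows $-\nabla\ell$, except that a chord $(x,z)$ meeting $K$ at an interior point $y$ may split into $(x,y)$ and $(y,z)$, which then flow separately. Each branch ends at a binormal chord or shrinks to a point.

These two events correspond to the skein relations
$$[x,z]_+-[x,z]_-=[x,y]\,[y,z],\tag{1}$$
$$[\text{short chord}]=1-\mu\quad\text{or}\quad U-\mu .\tag{2}$$
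In (1), the subscripts record the side on which the chord passes $y$. In (2), the two values are for chords pointing along and against the orientation of $K$. They hold up to a monomial factor, which is specified in Section 2.2.

**Definition 1.2.** The *chord DGA* $\mathcal C(K)$ is freely generated over $R$ by the binormal chords, graded by Morse index. The differential of a generator is a signed sum over the flow trees which start there and whose ends have total degree one less. Each tree contributes the ordered product of its ends.

Signs and monomials are given in Section 4.1. We call $K$ *generic* if it is regular (Definition 2.1), its binormal chords are nondegenerate, and no line containing one of them meets $K$ a third time. Generic links are residual in the $C^\infty$ topology.

**Theorem 1.3.** *Let $K$ be a generic link. For an open dense set of metrics, the sums in Definition 1.2 are finite, $\partial^2=0$, and $\mathcal C(K)$ is stable tame isomorphic over $R$ to the fully noncommutative knot DGA of $K$.*

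The knot DGA is recalled in Section 1.2. Setting $U=\lambda=1$ and $\mu=-1$ gives the conjecture of [N2]. There it is posed over $\mathbb Z_2$, and the signs needed over $\mathbb Z$ are left open.

**Corollary 1.4.** *For a generic knot and metric, count a tree with ends $a_{j_1},\dots,a_{j_k}$ and $p$ shrunken branches as $\pm(-2)^pa_{j_1}\cdots a_{j_k}$, with the signs obtained from Section 4.1. The resulting DGA is stable tame isomorphic over $\mathbb Z$ to the knot DGA of [N1].*

For example, let $K$ be an ellipse. The minor axis gives generators $c,d$ of degree $1$, and the major axis gives generators $e,f$ of degree $2$. No chord ever splits. The minor axis can shrink in two ways, one for each value in (2). With suitable normalizations,
$$\partial c=(U-\mu)-\lambda(1-\mu),\qquad \partial d=(1-\mu)-(U-\mu)\lambda^{-1},$$
while $\partial e=-c-\lambda d$ and $\partial f=-d-c\lambda^{-1}$.

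There is also a formulation without Morse theory, closer in form to the cord ring. The *skein DGA* $\mathcal S(K)$ is generated by all singular simplices of chords, modulo (1) and (2) in families (Definition 2.4).

**Theorem 1.5.** *For every regular link $K$, the skein DGA $\mathcal S(K)$ is quasi-isomorphic to the fully noncommutative knot DGA. In particular, its homology is knot contact homology in every degree.*

Several extensions of the theorem of [N2] are known. Ng added $\lambda$ and $\mu$ in [N3]. Cieliebak, Ekholm, Latschev and Ng [CELN] proved the fully noncommutative version using string topology. Their theorem is in degree $0$ with $U=1$, and they leave open both the higher degrees and the interpretation of $U$. Their proof retracts cords onto straight chords. Petrak [Pe] turned this into a presentation of the cord algebra by binormal chords of index $0$ and $1$ (see also [OP]), which is the closest predecessor of Theorem 1.3.

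Webster and Zaimi [WZ] recently obtained the abelianization of $HC_0$, including $U$, from HOMFLYPT skein theory. In higher degrees, there is an algebraic construction of the $U=1$ DGA from braid closures [BEY], and a proposed string topology model with real coefficients [Ok].

The paper is organized as follows. Section 2 defines $\mathcal S(K)$. Section 3 adapts simple homotopy theory to give $\mathcal S(K)$ a canonical finitely generated model, unique up to stable tame isomorphism. Section 4 shows that $\mathcal C(K)$ is such a model and proves invariance under isotopies without inflection points. Section 5 computes the model for a closed braid near the unit circle, a position borrowed from [EENS1], and completes the proofs.

### 1.2 Background material

Put $R^e=R\otimes_{\mathbb Z[U^{\pm1}]}R$, which is the group ring of a free abelian group. An algebra is *free* on a graded set if it is the tensor algebra over $R$ of the free $R^e$-module on that set. All degrees are nonnegative.

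An *elementary automorphism* changes one generator $x$ to $\pm gxh+w$, where $g,h\in G$ and $w$ does not involve $x$. A *tame isomorphism* of DGAs is a composition of these and a bijection of generators. A *stabilization* adjoins generators $x,y$ with $\partial y=x$. These operations generate *stable tame isomorphism*.

We recall the knot DGA of a braid $B\in B_n$, following [N5, Section 3 and Appendix]. Take generators $a_{ij}$ for $i\ne j$, and invertible variables $\mu_1,\dots,\mu_n$ which commute with each other. Define
$$\mathbf A_{ij}=a_{ij}\ \ (i<j),\qquad \mathbf A_{ii}=1-\mu_i,\qquad \mathbf A_{ij}=-a_{ij}\mu_j\ \ (i>j).$$
Let $\Phi^L_{\sigma_k}$ and $\Phi^R_{\sigma_k}$ be the identity matrix with the block in rows and columns $k,k+1$ replaced by
$$\begin{pmatrix}-a_{k+1,k}&1\\1&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}-a_{k,k+1}&1\\1&0\end{pmatrix}.$$
The braid group acts by automorphisms $\phi_B$, where $\phi_{\sigma_k}$ exchanges $\mu_k$ and $\mu_{k+1}$, and
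$$\phi_B(\mathbf A)=\Phi^L_B\mathbf A\Phi^R_B,\qquad \Phi^L_{BB'}=\phi_B(\Phi^L_{B'})\Phi^L_B,\qquad \Phi^R_{BB'}=\Phi^R_B\,\phi_B(\Phi^R_{B'}).$$
Let $\iota$ replace every $\mu_i$ by $\mu_iU^{-1}$ and fix the other generators. It commutes with $\phi_B$ and fixes $\Phi^L_B$ and $\Phi^R_B$.

Now identify $\mu_i$ with the variable $\mu$ of the component containing strand $i$. Define a diagonal matrix $\mathbf\Lambda$ as follows. For a component with $k$ strands and writhe $w$, its first strand has entry $\lambda\mu^wU^{-(w-k+1)/2}$, and its other strands have entry $1$. Put
$$\mathbf L=\mathbf\Lambda\Phi^L_B,\qquad \mathbf R=\Phi^R_B\mathbf\Lambda^{-1}.$$

**Definition 1.6.** The *knot DGA* $\mathcal A(B)$ is free on $a_{ij}$ in degree $0$, on $b_{ij},c_{ij},d_{ij}$ in degree $1$, and on $e_{ij},f_{ij}$ in degree $2$, where $i\neq j$ for $a_{ij}$ and $b_{ij}$. Let $\mathbf B$ be $\mathbf A$ with $b_{ij}$ in place of $a_{ij}$ and zero diagonal. Let $\mathbf C=(c_{ij})$, and similarly for $\mathbf D,\mathbf E,\mathbf F$. With $\hat{\mathbf A}=U\iota(\mathbf A)$ and $\hat{\mathbf B}=U\iota(\mathbf B)$, the differential is
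$$\partial\mathbf B=\mathbf A-\mathbf{LAR},\qquad \partial\mathbf C=\hat{\mathbf A}-\mathbf{LA},\qquad \partial\mathbf D=\mathbf A-\hat{\mathbf A}\mathbf R,$$
$$\partial\mathbf E=\hat{\mathbf B}-\mathbf C-\mathbf{LD},\qquad \partial\mathbf F=\mathbf B-\mathbf D-\mathbf{CR}.$$

We orient the closure so that its monodromy is $B$, with $\sigma_k$ a counterclockwise half twist. We use two known facts [EENS1, EENS2, N4, N5]. Up to stable tame isomorphism, $\mathcal A(B)$ depends only on the closure of $B$. For a knot, its specialization at $U=\lambda=1$, $\mu=-1$ is stable tame isomorphic to the DGA of [N1].

## 2. Chords and skein relations

### 2.1 Trisecants

Let $X$ be $K\times K$ cut open along the diagonal. It is a compact surface, whose boundary consists of chords of length zero. The length $\ell$ and the unit direction $u$ are smooth on $X$.

A *tip* is a chord of positive length which is tangent to $K$ at an endpoint. A *trisecant* is a triple $t=(x,y,z)$ of points of $K$ with $y$ interior to the chord $(x,z)$. Let $T$ consist of the trisecants, together with a *degenerate* triple $(x,x,z)$ or $(x,z,z)$ for each tip tangent at $x$ or at $z$. Define
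$$p(t)=(x,z),\qquad l(t)=(x,y),\qquad r(t)=(y,z),\qquad Z=p(T)\cup l(T)\cup r(T).$$
We call $l(t)$ and $r(t)$ the *subchords* of $t$, and the curves in $p(T)$ the *walls*. If the curvature of $K$ vanishes nowhere, then three nearby points are never collinear, and $T$ is compact.

Suppose that a chord meets $K$ at an interior point $y$ and is not tangent there. Put $n_y=K'(y)\times u$. A nearby chord misses this branch of $K$ by a signed distance $w_y$, measured in the direction $n_y$.

**Definition 2.1.** The link $K$ is *regular* if the following hold.

- (R1) Its curvature vanishes nowhere.
- (R2) The tangent line at any $x$ meets $K$ in at most one other point $z$. If it does, $K'(z)$ is transverse to the osculating plane at $x$.
- (R3) At each chord, the differentials $dw_y$ of its interior intersections are linearly independent.

Regular links are residual by multijet transversality (compare [CELN]). The dimension counts appear in the proof of Proposition 4.5. Until Section 4 we assume that $K$ is regular.

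**Lemma 2.2.** *Near a degenerate triple $(x_0,x_0,z_0)$, the set $T$ is a smooth arc ending at that triple. The maps $p$ and $r$ send it onto the two halves of a smooth curve through the tip, tangent there to the $x$-direction. The symmetric statement holds at a triple $(x_0,z_0,z_0)$.*

*Proof.* Regard $x,y,z$ as parameters. Collinearity is the vanishing of the two normal components of
$$\frac{K(y)-K(x)}{y-x}\times\bigl(K(z)-K(x)\bigr),$$
which is smooth and symmetric in $x,y$. At the degenerate triple, its $x$- and $y$-derivatives are the same nonzero multiple of the binormal vector. Its $z$-derivative $K'(x_0)\times K'(z_0)$ is independent of that vector by (R2). So the zero set is a smooth curve, tangent to $(1,-1,0)$ and preserved by exchanging $x$ and $y$. ∎

Thus the walls are immersed curves which end at the tips and have finitely many transverse double points. Let $\hat X$ be $X$ cut along the walls. A point of $\hat X$ is a chord with a choice of sign of $w_y$ for each interior intersection, and a tip remains a single point.

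Let $\hat T$ be $T$ cut at the preimages of the double points. There are continuous maps $p_+,p_-,l,r\colon\hat T\to\hat X$. Here $p_\pm$ gives the sign $\pm$ to the middle point, and the subchords inherit any other sign.

### 2.2 Markings

Let $\pi\colon S^3\to S^2$ be the Hopf map, and put
$$Y=\{(x,\tilde u)\in K\times S^3:\ \pi(\tilde u)\text{ is not tangent to }K\text{ at }x\}.$$
Each component of $Y$ is homotopy equivalent to a $3$-torus. We realize $G$ as $H_1(Y)$ with the Hopf fibres of all components identified. The class of the fibre is $U$, and $\lambda,\mu$ lift the Seifert longitude and the meridian of the unit normal bundle. The orientation of $U$ and the particular lifts used in our theorems are fixed in Section 5. Let $\tilde Y\to Y$ be the corresponding principal $G$-covering.

A *marking* of a chord $(x,z)$, not tangent at either end, consists of a lift $\tilde u$ of its direction and points $\tilde x,\tilde z\in\tilde Y$ over $(x,\tilde u)$ and $(z,\tilde u)$. We identify markings related by moving $\tilde u$ continuously in its fibre. The group $G$ acts on both sides by
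$$g\cdot(\tilde x,\tilde z)\cdot h=(g\tilde x,h^{-1}\tilde z),$$
and the two actions of $U$ agree. So the markings of one chord span a free $R^e$-module of rank one.

Marked chords form a covering space. It extends over $\partial X$, and also over the tips in $\hat X$, since a slit disk is simply connected. A marking $(\tilde u,\tilde x,\tilde y,\tilde z)$ of a trisecant is defined in the same way, and it marks $p(t)$, $l(t)$ and $r(t)$. The product $l(t)\otimes_R r(t)$ does not depend on $\tilde y$.

Fix a sufficiently small $\delta>0$, and call a chord *short* if $\ell<\delta$. For a short chord $(x,z)$, the normal components of $u$ at its two ends are almost opposite. Let $\eta_\pm$ be the small path in $Y$ from $(x,\tilde u)$ to $(z,\tilde u)$ along which the normal component makes a half turn through the direction $\pm K'(z)\times u$. If the chord is marked, the lift of $\eta_\pm$ starting at $\tilde x$ ends at $g_\pm\tilde z$ for some $g_\pm\in G$. The *value* of the short chord is $g_+-g_-\in R$. This is the precise form of (2).

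**Lemma 2.3.** *At a marked degenerate triple $t=(x,x,z)$ we have $p_\pm(t)=g_\pm\, r(t)$, where $g_\pm$ belong to $l(t)$. At $t=(x,z,z)$ we have $p_\pm(t)=l(t)\,g_\pm$, where $g_\pm$ belong to $r(t)$.*

*Proof.* Consider the first case. By (R1) and (R2), the components of $u$ along the principal normal and the binormal at $x$ are local coordinates on $X$ at the tip. The curve of Lemma 2.2 is tangent to the principal normal axis, and it divides a small disk into two halves.

For a nearby trisecant $(x,y,z)$, the vector $n_y$ is nearly parallel to the binormal. Moving $z$ displaces the chord at $y$ in the direction in which $u$ changes. So the $\pm$ side of the wall faces the half disk towards which $\pm n_y$ points. As we move through this half from $p_\pm(t)$ to $r(t)$, the initial point traces $\eta_\pm$. The final point stays in a small ball in $Y$. This proves the first formula.

In the second case, the displacement at $y$ is opposite to the change in $u$, and $n_y$ is nearly opposite in direction to $K'(z)\times u$. These two signs cancel, and the same argument applies. ∎

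### 2.3 The skein DGA

**Definition 2.4.** The DGA $\mathcal S=\mathcal S(K)$ is the tensor algebra over $R$ of the singular chain complex of marked points of $\hat X$, modulo two families of relations. First, for every marked $n$-simplex $\sigma$ in $\hat T$,
$$p_+\sigma-p_-\sigma=\sum_{i=0}^n l\sigma|_{[0,\dots,i]}\cdot r\sigma|_{[i,\dots,n]}.\tag{3}$$
Second, a simplex consisting of short chords equals its value if it has dimension $0$, and equals $0$ otherwise.

The right side of (3) is the Alexander–Whitney diagonal, so the relations are compatible with $\partial$. Call a simplex of $\hat X$ *basic* unless it consists of short chords, or has the form $p_+\sigma$ where $\sigma$ is not constant at a degenerate triple.

**Lemma 2.5.** *The algebra $\mathcal S$ is free on the basic simplices, each with one chosen marking.*

*Proof.* Relation (3) for a constant simplex at a degenerate triple is redundant by Lemma 2.3. We use the other relations to eliminate generators in the following order:

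1. simplices of short chords;
2. constant simplices $p_+\sigma$ at chords with one interior intersection;
3. constant simplices $p_+\sigma$ at double points of the walls, those with signs $(+,+)$ last;
4. nonconstant simplices $p_+\sigma$.

Each relation expresses its generator in terms of basic and earlier ones. In step 4 this holds because only finitely many $t$ have a subchord on a wall, so a face of $l\sigma$ or $r\sigma$ that lies in a wall is constant. Only the $(+,+)$ simplices are assigned two relations. These give the same expression, by coassociativity of the Alexander–Whitney diagonal. ∎

## 3. Finite models

### 3.1 Filtering the skein DGA

**Definition 3.1.** A smooth function $F$ on $X$ is *admissible* if it equals $\ell$ near $\partial X$, is positive in the interior, and satisfies the following.

- (A1) For every trisecant $t$, both $F(l(t))$ and $F(r(t))$ are less than $F(p(t))$.
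- (A2) At each tip, the derivative of $F$ with respect to the tangent endpoint is nonzero and has the same sign as that of $\ell$.

Admissible functions form a convex set containing $\ell$. Near the degenerate triples (A1) follows from (A2), so the two conditions together are $C^1$-open. We always take $\delta$ so small that the functions under discussion equal $\ell$ on $\{\ell\le2\delta\}$ and exceed $2\delta$ elsewhere.

For $c\ge\delta$, put $X^c=\{F<c\}$. Let $\mathcal S^c$ be the subalgebra generated by simplices over $X^c$. By (A1) and the proof of Lemma 2.5, it is free on the basic simplices over $X^c$. In particular $\mathcal S^\delta=R$.

An extension of DGAs $\mathcal D\subset\mathcal D\langle Q\rangle$ by a free graded $R^e$-module $Q$ of new generators is *affine* if $\partial Q\subset\mathcal D\oplus Q$. In that case $Q=(\mathcal D\oplus Q)/\mathcal D$ is a chain complex, whose differential we write as $\partial_Q$.

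**Lemma 3.2.** *Let $F$ be admissible. There is $\varepsilon>0$, depending only on $F$ near $Z$ and uniform in a $C^1$-neighborhood of $F$, with the following property. Let $c<c'<c+\varepsilon$ be regular values, and let $Q$ be spanned by the basic simplices over $X^{c'}$ that are not over $X^c$. Then $\mathcal S^{c'}=\mathcal S^c\langle Q\rangle$ is an affine extension, and $Q$ is homotopy equivalent to a finite free complex.*

*If the critical points between these levels are nondegenerate, lie off the walls, and all have the same level, then $H_*(Q)$ is free on their descending disks.*

*Proof.* Choose small closed arcs of $T$ starting at the degenerate triples. By Lemma 2.2 and (A2), we may assume that along each arc one subchord is short, $F$ of the other has negative derivative, and $F\circ p$ has positive derivative. Take $\varepsilon$ smaller than the total increase of $F\circ p$ on each arc. Also take it smaller than $F\circ p-\max(F\circ l,F\circ r)$ on the closure of the rest of $T$.

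Suppose that $p(t)\in X^{c'}$ and a subchord of $t$ is outside $X^c$. Then $t$ lies on one of the arcs, and its tip has level at least $c$. So every component of $p^{-1}(X^{c'})$ is of one of two kinds.

- (i) Both $l$ and $r$ map it into $X^c$.
- (ii) It is an initial piece of one of the arcs. Its image is a *slit*, which climbs from a tip of level at least $c$ up to level $c'$.

Modulo $\mathcal S^c$, relation (3) reads $p_+\sigma=p_-\sigma$ in case (i). In case (ii) it says that $p_+\sigma-p_-\sigma$ is $\xi\cdot r\sigma$ or $l\sigma\cdot\xi$, with $\xi\in R$. These relations are linear. Hence every simplex over $X^{c'}$ lies in $\mathcal S^c\oplus Q$, and the extension is affine. Moreover, $Q$ is the quotient by these relations of the marked chains over $X^{c'}$ relative to $X^c$.

Let $Q'$ be the quotient by the relations of kind (i) alone. For a component $A$ of kind (ii) with endpoint $t_0$, the relations span a copy of $C_*(A,t_0)\otimes R^e$ in $Q'$. Indeed, those at $t_0$ vanish by Lemma 2.3, and the others are independent because their terms $p_+\sigma$ are distinct. This subcomplex is acyclic, so $Q'\to Q$ is a quasi-isomorphism.

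By barycentric subdivision, we may excise the tips lying in $X^c$. The relations of kind (i) then reglue all walls except the slits. Thus $Q'$ becomes the relative complex of those marked simplices in the slit surface which do not cross a wall. Its inclusion in the full singular complex is a quasi-isomorphism. This holds over small coordinate rectangles in which the walls are axes, where coning contracts both complexes, and it follows in general by Mayer–Vietoris.

Finally, perturb $F$ to a Morse function if necessary, and choose a gradient-like field having the slits as trajectories. The downward flow preserves the complement of the slits, so ordinary Morse theory gives both conclusions. ∎

### 3.2 Canonical models

A *model* of a free DGA $\mathcal D$ is a quasi-isomorphism $m\colon\mathcal M\to\mathcal D$, where $\mathcal M$ is free on finitely many generators. Two models are *equivalent* if they are related by tame isomorphisms and inclusions into stabilizations, all commuting with the maps to $\mathcal D$.

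We will use the theorem of Bass, Heller and Swan [BHS] that the Whitehead group of a free abelian group vanishes. It implies that a finite acyclic based complex over $R^e$ becomes a sum of elementary complexes $R^e\xrightarrow{1}R^e$ after adding such complexes and making elementary changes of basis; see [Co].

**Lemma 3.3.** *Let $\mathcal D\langle Q\rangle$ be an affine extension, let $m\colon\mathcal M\to\mathcal D$ be a model, and let $j\colon P\to Q$ be a quasi-isomorphism from a finite based free complex. Then $m$ extends to a model $\mathcal M\langle P\rangle\to\mathcal D\langle Q\rangle$, where $\mathcal M\langle P\rangle$ is affine and $m(x)\in j(x)+\mathcal D$ for $x\in P$. Its equivalence class depends only on that of $m$.*

*Proof.* Treat the basis elements $x$ of $P$ in order of degree. The element $z=\partial(\partial_Px)$ is a cycle in $\mathcal M$. The element $s=m(\partial_Px)-\partial j(x)$ lies in $\mathcal D$, and $\partial s=m(z)$. Since $m$ is a quasi-isomorphism, there are $w\in\mathcal M$ and $s'\in\mathcal D$ with $\partial w=z$ and $s-m(w)=\partial s'$. Set
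$$\partial x=\partial_Px-w,\qquad m(x)=j(x)+s'.$$
This construction works for any chain map $j$, and it can continue choices already made on a based subcomplex.

Filter by the number of new generators in a word. The associated graded map is a sum of the maps $m\otimes_Rj\otimes_R\cdots\otimes_Rm$. These are quasi-isomorphisms, because $j$ is a homotopy equivalence of free $R^e$-complexes and $\mathcal M,\mathcal D$ are free as $\mathbb Z[U^{\pm1}]$-modules. So we have a model.

Suppose that two extensions use $P_0$ and $P_1$. A mapping cylinder gives a finite based complex $P\supset P_0\oplus P_1$ and a quasi-isomorphism $P\to Q$ extending both maps. Continue both sets of choices over $P$. Each $P/P_i$ is acyclic. After stabilization and elementary changes of basis, the generators outside $P_i$ therefore form pairs with $\partial y=x+w$, where $w\in\mathcal M\oplus P_i$. Replacing $x$ by $x+w$ exhibits an iterated stabilization of $\mathcal M\langle P_i\rangle$. Hence the two extensions are equivalent.

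Finally, a tame isomorphism or stabilization of $\mathcal M$ induces one of $\mathcal M\langle P\rangle$. ∎

Choose regular values $\delta=c_0<\dots<c_N$ of $F$, with gaps less than $\varepsilon$ and $c_N>\max F$. Start from $R$ and apply Lemmas 3.2 and 3.3 repeatedly. This gives a model of $\mathcal S$. We call any model equivalent to it *canonical*.

**Proposition 3.4.** *The class of canonical models is independent of $F$ and of the levels $c_i$.*

*Proof.* Inserting a level gives an exact sequence $0\to Q_1\to Q\to Q_2\to0$. Choose finite complexes $P_1\subset P$ so that $P_1$, $P$ and $P/P_1$ map compatibly and quasi-isomorphically to its terms. The extension by $P$ is also an extension by $P_1$ followed by one by $P/P_1$. So refining the levels does not change the class.

Let $F_0,F_1$ be admissible. One value of $\varepsilon$ works in a $C^1$-neighborhood of the segment joining them. Take a fine partition of unity $\{\chi_i\}$. Pass from $F_0$ to $F_1$ by adding the functions $\chi_i(F_1-F_0)/N$ one at a time, running through the list $N$ times. For large $N$, all intermediate functions lie in this neighborhood.

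Two consecutive functions differ only on a small set. On that set both take values in an interval $(c,c')$ of length less than $\varepsilon$, and we may take $c,c'$ regular for both. Their sublevel sets agree at all levels outside $(c,c')$. With $c,c'$ as consecutive levels, they give the same sequence of affine extensions. ∎

### 3.3 Recognizing a canonical model

Let $F$ be an admissible Morse function with no critical point in $Z$. Choose closed disks about the local maxima, bounded by level curves and disjoint from $Z$ and the other critical points. Let $X^-$ be their complement, and let $\mathcal S^-$ be generated by the simplices over $X^-$. A *core* of a saddle is a small descending arc through it.

Let $\mathcal B$ be a DGA which is free on the minima and saddles of $F$, in degrees $0$ and $1$. Write $\bar{\mathcal B}$ for its quotient $\mathcal B_0\oplus(\mathcal B_1/\partial\mathcal B_2)$.

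**Definition 3.5.** A *labelling* is a DGA map $\rho\colon\mathcal S^-\to\bar{\mathcal B}$ such that:

- (L1) each minimum $a$, suitably marked, is sent to $\pm a$;
- (L2) a suitably marked core of each saddle $b$ is sent to $\pm b$;
- (L3) the image of any path over $X^c\cap X^-$ has a representative involving no saddle of level $\ge c$.

Given $\rho$, form $\mathcal B^\rho$ by adjoining to $\mathcal B$ a generator $e$ of degree $2$ for each maximum. Take $\partial e$ to be any representative of $\rho(\sigma_e)$, where $\sigma_e$ is a marked loop running once around the removed disk.

**Proposition 3.6.** *The DGA $\mathcal B^\rho$ is a canonical model of $\mathcal S$.*

*Proof.* Near each removed disk, compose $F$ with an increasing function which raises its values. Arrange that $X^-$ becomes a sublevel set, and that all maxima lie at one level, less than $\varepsilon$ above it. This does not change $F$ near $Z$, and it preserves (L3).

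Choose the levels $c_i$ so that each interval contains at most one critical value, the ends of each core lie below the interval of its saddle, and $X^-=X^{c_{N-1}}$. In each interval, let $P$ be free on the critical points, with zero differential.

The first $N-1$ steps give a model $m\colon\mathcal M\to\mathcal S^-$. It sends a minimum to that point, and a saddle to its core plus an element of lower filtration. The last step adjoins generators $e$ with $m(\partial e)$ homologous to $\sigma_e$ in $\mathcal S^-$.

Since $\mathcal M$ is generated in degrees $0$ and $1$, the map $\rho m$ lifts to a DGA map $\varphi\colon\mathcal M\to\mathcal B$. By (L1)–(L3), we may take $\varphi(a)=\pm a$ and $\varphi(b)=\pm b+w_b$, where $w_b$ involves only minima and lower saddles. So $\varphi$ is a tame isomorphism.

The element $\varphi(\partial e)$ represents $\rho(\sigma_e)$. It therefore equals the differential of $e$ in $\mathcal B^\rho$ plus $\partial y_e$, for some $y_e\in\mathcal B_2$. Setting $\varphi(e)=e+y_e$ extends the tame isomorphism. ∎

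## 4. Gradient flow trees

### 4.1 The chord DGA

To prove invariance, we must allow slightly degenerate links. A trisecant is *ordinary* if its line meets $K$ in only three points, is tangent at none of them, and has $dw_y\ne0$.

Near such a point $T$ is a smooth curve. Its tangent vector is the linear relation among the three tangents of $K$ modulo $u$, up to nonzero weights. These three vectors are nonzero, so the relation has at least two nonzero coefficients. Hence $p,l,r$ are immersions there.

**Definition 4.1.** A link is *almost regular* if it satisfies (R1), no chord is tangent at both ends, and all but finitely many points of $T$ are ordinary.

Regular links are almost regular. Let $K$ be almost regular, and let $F$ be an admissible Morse function with no critical point in $Z$. We call $F$ *good* if it also satisfies:

- (A3) For trisecants $t$ near a degenerate triple, the level of the tip lies strictly between the levels of $p(t)$ and of the longer subchord.

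For regular links, (A3) follows from Lemma 2.2 and (A2).

Fix a metric. We organize the flow trees into upward trajectories, called *rays*, and downward trajectories, called *descents*. They are generated as follows.

- The ascending separatrices of the saddles are rays. The descending separatrices are descents.
- If a ray passes through one subchord of $t\in T$, a new ray starts at $p(t)$ and a descent starts at the other subchord.
- If a descent passes through $p(t)$, new descents start at $l(t)$ and $r(t)$.

**Definition 4.2.** The metric is *transverse* if the following hold.

1. There are finitely many rays and descents.
2. Every ray ends at a maximum, and no descent meets a ray.
3. Every $t$ occurring above is ordinary, and the gradient is transverse to the wall at $p(t)$.
4. The rays are transverse to $l$ and $r$.

In this case each descent ends at a minimum or on $\partial X$.

We can now define $\mathcal C(K,F)$. Mark each critical point and orient its descending manifold. Markings are transported along trajectories. Put $\operatorname{sgn}(t)=1$ if the downward flow crosses the wall at $p(t)$ from the $+$ side to the $-$ side, and $\operatorname{sgn}(t)=-1$ otherwise.

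For a marked chord $\gamma$ on a descent and off the walls, define recursively
$$\tau(\gamma)=\gamma_\infty+\sum_t\operatorname{sgn}(t)\,\tau(l(t))\,\tau(r(t)).\tag{4}$$
The sum is over the walls crossed below $\gamma$. The term $\gamma_\infty$ is the marked minimum, or the value of the short chord, at which the descent ends. If the oriented core of a saddle $b$ runs from $b^-$ to $b^+$, set
$$\partial b=\tau(b^+)-\tau(b^-).$$

Each marked ray receives a coorientation and a weight. The two rays from $b$ are cooriented by its core and have weight $b$. Suppose that a ray of weight $W$ passes through $l(t)$ or $r(t)$. Its coorientation orients $T$ at $t$, and through $p$ this coorients the new ray. The new weight is, respectively,
$$\operatorname{sgn}(t)\,W\,\tau(r(t))\qquad\text{or}\qquad \operatorname{sgn}(t)\,\tau(l(t))\,W.\tag{5}$$
For a maximum $e$, set $\partial e=\sum\pm W$, summed over the rays ending at $e$. The sign compares the coorientation of the ray with the oriented loop $\sigma_e$.

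Expanding (4) gives one term for each tree starting at $\gamma$. A tree counted in $\partial e$ has exactly one end at a saddle, and the path from that end up to $e$ is a succession of rays. So these formulas give the count in Definition 1.2, and we put $\mathcal C(K)=\mathcal C(K,\ell)$.

**Lemma 4.3.** *If $K$ is almost regular and $F$ is good, then the transverse metrics are open and dense. Given a transverse metric, perturb $K$ slightly, keeping $F-\ell$ and the metric fixed. Then $F$ remains an admissible Morse function with no critical point in $Z$, the metric remains transverse, and $\mathcal C(K,F)$ is unchanged.*

*Proof.* By (A3) and compactness, passing from $p(t)$ to a subchord either lowers $F$ by a fixed amount or crosses the level of one of the finitely many tips. So the number of generations of rays and descents through ordinary trisecants is bounded, independently of the metric.

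The set $Z$ is compact and contains no critical point. A trajectory satisfying its conditions in Definition 4.2 therefore has finitely many offspring. Those conditions are open, and the starting points of the offspring vary continuously. This remains true when $K$ varies, since $T$ varies upper semicontinuously and is cut out transversely at ordinary points. Admissibility persists by (A2) near the degenerate triples and by compactness elsewhere. This proves everything except density.

For density, treat the rays one at a time in order of generation. Each perturbation is taken small enough to preserve the conditions already achieved. A new ray starts at a saddle or at $p(t)$ with $t$ ordinary, so it starts outside $l(T)\cup r(T)$. The segments that determine its starting point lie at lower levels.

First make the gradient transverse to the wall at $p(t)$. Then change the metric in a small flow box just above the start, which moves the ray onto any prescribed nearby trajectory. By Sard's theorem, almost every such trajectory is transverse to $l$ and $r$, avoids their nonordinary points, and ends at a maximum.

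Next suppose that rays pass through both $l(t)$ and $r(t)$ for the same $t$, say with $F(l(t))\ge F(r(t))$. The segments leading to $r(t)$ miss a neighborhood of $l(t)$. A perturbation just below $l(t)$ therefore moves one intersection along $T$ and fixes the other. After finitely many steps there are no such coincidences.

Now no descent meets a ray. If one did, its starting point would lie on the ray. For a descent created by another descent, this would put a point of its parent on a ray. Going back, we would reach either a coincidence of the kind just removed, or a ray ending at a saddle.

Finally, treat the descents in order of generation, using flow boxes just below their starting points. These boxes miss the rays, the walls, and the segments that determine the start. Sard's theorem applies as before. ∎

### 4.2 Comparison with the skein DGA

**Proposition 4.4.** *If $K$ is regular, $F$ is good, and the metric is transverse, then $\partial^2=0$ and $\mathcal C(K,F)$ is a canonical model of $\mathcal S(K)$.*

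*Proof.* Let $\mathcal B\subset\mathcal C(K,F)$ be generated by the minima and saddles. For a marked path $\sigma$ in $\hat X$ over $X^-$, let $\omega(\sigma)\in\bar{\mathcal B}_1$ be its signed intersection with the rays, counted with weights. A point on a ray is regarded as lying on its positive side. The two rays from a saddle join to form one curve, and every other ray begins on the boundary of $\hat X$. So $\omega$ is a cocycle.

We construct $\rho$ with $\rho=\omega$ on paths and $\rho(a)=a$ on minima. Such a map is a labelling, and $\omega(\sigma_e)=\partial e$. The result then follows from Proposition 3.6.

Use the function and levels from the proof of that proposition. Suppose that $\rho$ is defined on $\mathcal S^c$, and let $c'$ be the next level. Since descents miss the rays, $\rho$ is constant along a descent between walls, and it jumps at the walls according to (3). Hence $\rho=\tau$ on the descents in $X^c$.

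We claim that every marked path $\sigma$ in $\hat T$ over $X^{c'}$ satisfies
$$\omega(p_+\sigma)-\omega(p_-\sigma)=\rho(l\sigma(0))\,\omega(r\sigma)+\omega(l\sigma)\,\rho(r\sigma(1)).\tag{6}$$
In case (i) of Lemma 3.2, the right side is $\rho$ applied to the right side of (3). In case (ii), the term containing $\omega$ of the short subchord is zero, and the other term has a constant coefficient. In either case both sides are cocycles, so we may assume that $\sigma$ stays near one point $t$.

Only rays starting at $p(t)$ contribute to the left side. If there are none, then neither subchord is on a ray, and both sides vanish. Otherwise exactly one subchord is on a ray. Near the other, $\omega$ vanishes and $\rho$ is the constant given by $\tau$. Then (6) is the definition (5).

Write $\mathcal S^{c'}=\mathcal S^c\langle Q\rangle$, and write $\partial=\partial_Q+\kappa$ on $Q$, where $\kappa$ takes values in $\mathcal S^c$. Define $\rho$ to be $\omega$ on $Q_1$ and zero on $Q_{\ge2}$. By (6), $\rho=\omega$ on all paths over $X^{c'}$, and so $\rho\partial=0$ on $Q_2$.

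It remains to define $\rho$ on $Q_0$ so that $\rho\partial_Q=\partial\rho-\rho\kappa$ on $Q_1$. The right side is a cocycle on $Q$, since its value on $\partial_Qq$ is
$$-\rho(\partial\kappa q+\kappa\partial_Qq)=0.$$
Its value on the core of a saddle $b$ is $\partial b-\tau(b^+)+\tau(b^-)=0$. By Lemma 3.2, $Q$ is homotopy equivalent to the free module on the cores and minima, with zero differential. So this cocycle has a primitive, whose values at the minima may be prescribed. ∎

In particular, the stable tame isomorphism class of the canonical models does not depend on $\delta$.

### 4.3 Isotopy invariance

The idea is to choose the flow trees so that they avoid the finitely many chords at which an isotopy degenerates.

**Proposition 4.5.** *If two regular links are isotopic through links satisfying (R1), then their canonical models are stable tame isomorphic. Here $G$ is transported along such an isotopy.*

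*Proof.* We first show that every almost regular link has a good function. Consider a tip $(x_0,z_0)$ tangent at $x_0$, and let $\beta$ be the binormal there. The function
$$\nu(x,z)=\det(K'(x),u(x,z),\beta)$$
has $\partial_x\nu\ne0$ at the tip. So its zero set is locally a graph $x=\xi(z)$.

Let $(x,y,z)$ be a nearby trisecant with direction $u$. The function $s\mapsto\det(K'(s),u,\beta)$ is strictly monotone between $x$ and $y$, and its integral there is zero. Thus $\nu(x,z)$ and $\nu(y,z)$ have opposite signs, and $\xi(z)$ lies strictly between $x$ and $y$.

Add to $\ell$ a function $\chi(x)\zeta(z)$. Here $\chi$ is a fixed cutoff near $x_0$, and $\zeta$ is $\ell(x_0,z_0)-\ell(\xi(z),z)$, cut off to a very small neighborhood of $z_0$. The added function and its $x$-derivative are uniformly small, so the sum is admissible. Near the tip it is constant on the graph of $\xi$, which gives (A3). Do this at every tip. Then perturb away from the tips to obtain a Morse function with no critical point in the closed null set $Z$.

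By Lemma 4.3 and Proposition 4.4, it follows that all regular links sufficiently near a given almost regular link have stable tame isomorphic canonical models.

Now let $\mathcal P$ be the space of links satisfying (R1) that are parametrized by trigonometric polynomials of degree at most $N$. It is an open semialgebraic set, of dimension $D$ say. For large $N$, the $2$-jets at any five points can be varied independently. Consider the following configurations.

| Configuration | Points | Conditions |
|---|---|---|
| a tangent line through two other points | 3 | 4 |
| a tip violating the osculating plane condition | 2 | 3 |
| a nontangent trisecant with $dw_y=0$ | 3 | 4 |
| four points on a nontangent line, with dependent $dw_y$ | 4 | 5 |
| five collinear points | 5 | 6 |

The pairs consisting of a link and such a configuration form a semialgebraic set of dimension at most $D-1$. So regular links are dense in $\mathcal P$. Moreover, the links with infinitely many such configurations form a set of dimension at most $D-2$. The same bound holds for links with a chord tangent at both ends, which involves two points and four conditions.

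Every other link in $\mathcal P$ is almost regular. Indeed, its tips and collinear quadruples not listed in the table are isolated, and they form semialgebraic sets, so they are finite in number.

A closed semialgebraic set of codimension two does not disconnect a connected open set. By the local statement above, the canonical models are therefore the same for all regular links in one component of $\mathcal P$. Finally, approximate the given isotopy by a path in $\mathcal P$, and apply the local statement at its two ends. ∎

The *self-linking number* of a component satisfying (R1) is its linking number with its pushoff along the principal normal. The next lemma is due to Gluck and Pan [GP] for knots. We include a convex integration proof (compare [Gh]), which also covers links.

**Lemma 4.6.** *Two isotopic links satisfying (R1), whose corresponding components have equal self-linking numbers, are isotopic through links satisfying (R1).*

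*Proof.* Choose an isotopy $K_s$ which is stationary for $s$ near $0$ and $1$. By hypothesis it has an orthonormal normal frame whose first vector is the principal normal for those $s$. Let $\chi(s)\in[0,1]$ vanish at $s=0,1$ and equal $1$ outside the stationary intervals.

Let $j<\pi$ be the first positive zero of the Bessel function $J_0$. There is a periodic plane curve $\gamma$ with
$$\gamma''(t)=(\cos(j\sin t),\sin(j\sin t)).$$
This unit vector is never $(-1,0)$. Reading $\gamma$ in the normal frame, consider
$$K_s(t)+C\chi(s)N^{-2}\gamma(Nt).$$
As $N\to\infty$, this converges to $K_s$ in $C^1$. The normal part of its second derivative is $(K_s'')^\perp+C\chi(s)\gamma''(Nt)+O(1/N)$. If $C>\max|K_s''|$ and $N$ is large, this never vanishes. ∎

## 5. Closed braids

### 5.1 A braid near the unit circle

Let $\theta$ be the angle about the vertical axis, and call the half-planes of constant $\theta$ *pages*. On each page use the complex coordinate
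$$\zeta=1-\sqrt{x_1^2+x_2^2}+ix_3 .$$
The positive real direction points towards the axis, and arguments increase counterclockwise about $\partial_\theta$.

Choose $h_1>\dots>h_n$, and call $q_j=h_j^2+ih_j$ *position $j$*. Represent $B$ by a loop of configurations $\{q_j(\theta)\}$ which equals $\{q_j\}$ outside $I=[2\pi/3,5\pi/6]$. Let $K$ be the closed braid
$$\zeta=\varepsilon\, e^{C\cos\theta}q_j(\theta).$$
Here $C$ is so large that every function $e^{C\cos\theta}|q_i(\theta)-q_j(\theta)|$ with $i\ne j$ has critical points only at $0$ and $\pi$. We then take $\varepsilon$ small.

Let $\chi$ be a nondecreasing function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$. Put
$$F=\ell+\chi(\ell)\,u_2^2 .$$
This is admissible, since subchords have the same direction as the chord, and $u$ is stationary when the tangent endpoint of a tip moves.

**Lemma 5.1.** *For small $\varepsilon$, the following hold for $K$ and all sufficiently close links.*

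*(a) Condition (R1) holds, and the self-linking number of each component is its writhe.*

*(b) The function $F$ is Morse. Its critical points run from position $i$ to position $j$, with the following approximate angles at the two ends: minima $a_{ij}$ at $(\pi,\pi)$ and saddles $b_{ij}$ at $(0,0)$, for $i\ne j$; saddles $c_{ij}$ at $(0,\pi)$ and $d_{ij}$ at $(\pi,0)$; maxima $e_{ij}$ at $(\frac\pi2,-\frac\pi2)$ and $f_{ij}$ at $(-\frac\pi2,\frac\pi2)$.*

*(c) The middle point of every triple in $T$ lies over $I$. Every chord in $Z$ has an endpoint within angle $\pi/12$ of $I$.*

*Proof.* Part (a) holds because the principal normal is close to that of the circle.

For the circle, the critical points of $F$ lie among the diameters, where $F=2+\sin^2\theta$. They are nondegenerate, and they give the last four families in (b). For chords with nearby angles $\theta_1,\theta_2$, use
$$\ell^2=4(1-\operatorname{Re}\zeta_1)(1-\operatorname{Re}\zeta_2)\sin^2\tfrac{\theta_2-\theta_1}2+|\zeta_1-\zeta_2|^2 .$$
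This is strictly convex in $\theta_2-\theta_1$. On distinct strands its minimum is $\varepsilon^2\bigl(e^{2C\cos\theta}|q_i-q_j|^2+O(\varepsilon)\bigr)$, with the error small in $C^2$. This gives $a_{ij}$ and $b_{ij}$.

For (c), let $y$ be in position $i$ over $\theta_0\notin\operatorname{int}I$. Among the $q_j$, the inner product with the page vector $-1+2\sqrt{-1}\,h_i$ is largest only at $q_i$. Add an $O(\varepsilon)$ multiple of $\partial_\theta$ to make this vector normal to $K$ at $y$.

On each strand, the resulting linear function is $C^2$-close to $\cos(\theta-\theta_0)$ and has derivative $O(\varepsilon)$ at $\theta_0$. Its maximum therefore exceeds its value at $\theta_0$ by $O(\varepsilon^2)$. At $\theta_0$, the other strands fall short of $y$ by an amount of order $\varepsilon$. So $y$ is the unique, nondegenerate maximum on $K$, and it cannot be a middle point.

Finally, a circle has no trisecants. So the shorter subchord of a triple in $T$ tends to zero with $\varepsilon$, which gives the last claim. ∎

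From now on, $K$ denotes a regular link very close to this closed braid. By (c), no critical point lies in $Z$.

### 5.2 Cords in a page

This subsection is a version of the map $\psi$ of [N2, Section 3], with the $\mu_i$ included. In a page, replace each point of $K$ by its circle of directions, based at angle $0$. A *cord* is a homotopy class of paths between base points, and a *half-cord* has one end on the axis instead.

In a page outside $I$, let $\beta_i$ be the horizontal half-cord from position $i$ to the axis. Let $m_i$ be the counterclockwise circle at that position. The loops $x_i=\beta_i^{-1}m_i\beta_i$ freely generate the fundamental group. With $E_k$ the $k$th diagonal matrix unit, define two representations of this group by
$$M(x_k)=1-\mathbf AE_k,\qquad M'(x_k)=1-E_k\mathbf A.$$
These matrices are invertible because $1-\mathbf A_{kk}=\mu_k$. They satisfy $M(x)\mathbf A=\mathbf AM'(x)$.

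Let $\psi(\beta_ix)$ be row $i$ of $M(x)$, let $\psi(x\beta_j^{-1})$ be column $j$ of $M'(x)$, and let $\psi(\beta_ix\beta_j^{-1})=(M(x)\mathbf A)_{ij}$. The constant cord at $i$ has image $1-\mu_i$, and the definitions give
$$\psi(m_i\alpha)=\mu_i\psi(\alpha),\qquad \psi(\alpha m_j)=\psi(\alpha)\mu_j,\tag{7}$$
$$\psi(\alpha\alpha')-\psi(\alpha m_k\alpha')=\psi(\alpha)\psi(\alpha')\quad\text{if $\alpha,\alpha'$ meet at point $k$},\tag{8}$$
$$\psi(\alpha\alpha')=\psi(\alpha)\,\mathbf A\,\psi(\alpha')\quad\text{if they meet on the axis}.\tag{9}$$

**Lemma 5.2.** *The rows of $\Phi^L_B$ are the $\psi(B\beta_i)$, and the columns of $\Phi^R_B$ are the $\psi(B\beta_j^{-1})$.*

*Proof.* The half twist $\sigma_k$ sends $\beta_k$ to $\beta_{k+1}x_k^{-1}$ and $\beta_{k+1}$ to $\beta_k$. Substitution proves the lemma for $B=\sigma_k$.

Relations (7) and (8) determine $\psi$ from its values on $\beta_i$, $\beta_j^{-1}$ and $\beta_i\beta_j^{-1}$. So for $B=\sigma_k$, the element $\psi(B\alpha)$ equals
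$$\phi_B(\psi(\alpha)),\qquad \phi_B(\psi(\alpha))\,\Phi^L_B,\qquad\text{or}\qquad \Phi^R_B\,\phi_B(\psi(\alpha)),$$
according as $\alpha$ is a cord, ends on the axis, or starts there. The chain rules of Section 1.2 extend these formulas to all $B$. ∎

Unroll the complement of the axis over $-\frac\pi2\le\theta\le\frac{5\pi}2$. This interval contains one copy of $I$. We apply $\psi$ to any path in this region by sliding it along the braid into the page $\theta=\pi$.

Project the direction of a chord along $K'$ to the pages at its two ends, and choose real arguments $\varphi_0,\varphi_1$ for the projections. These determine a cord: turn from angle $0$ to $\varphi_0$, follow the chord, and turn from $\varphi_1+\pi$ back to $0$. At an interior intersection we pass on the side given by its sign.

Call a cord *straight* if it comes from a chord in one page with $\varphi_0=\varphi_1$. Call a half-cord *straight* if it comes in the same way from a segment ending on the axis with $|\varphi_0|<\frac\pi2$, or starting there with $|\varphi_1+\pi|<\frac\pi2$.

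**Lemma 5.3.** *If $\alpha$ is a straight cord or half-cord, then $\iota\psi(\alpha)=\psi(\alpha)$.*

*Proof.* Consider the assertion for one page and one point of the axis. By (7), it is unaffected by adding $2\pi$ to both angles of a cord. For $\theta=\pi$ and the axis point of height $0$, the values are $\pm a_{ij}$ and the standard basis vectors, so it holds there.

The assertion is an open condition, since every nearby straight path is homotopic to a given one with some choice of signs. It is also closed. Each segment in a limiting configuration has at least one choice of signs which is such a limit. By (8), the other choices differ from it by products of shorter straight paths, and we induct on the number of interior intersections. The lemma follows by connectedness. ∎

### 5.3 The labelling of a closed braid

**Proposition 5.4.** *For a suitable choice of $\lambda,\mu,U$ as in Section 2.2, the DGA $\mathcal A(B)$ is a canonical model of $\mathcal S(K)$.*

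*Proof.* Let $\mathcal B\subset\mathcal A(B)$ be generated by the $a_{ij},b_{ij},c_{ij},d_{ij}$. We construct a labelling with $\mathcal B^\rho=\mathcal A(B)$.

*Step 1: markings.* The function $J(x,u)=(x\times u)_3$ is constant along a chord. Call the chord *forward* if $J\ge0$ and *backward* if $J\le0$. If $J=0$, the chord lies in a page or crosses the axis.

The sets $V_\pm=\{(x,u):x\notin\text{axis},\ \pm J\ge0\}$ are homotopy equivalent to circles. So $u$ lifts to maps $s_\pm\colon V_\pm\to S^3$. On $V_+\cap V_-$, the vector $u=e^{i\varphi}$ lies in the page. The Hopf bundle has Euler number $\pm1$, so we can choose the lifts, and the direction of the circle action, with $s_-=e^{-i\varphi}s_+$ there.

Let $U$ be the class of an orbit. Let $\mu$ be the class of the loop $\varphi\mapsto(x,s_+(x,e^{i\varphi}))$, for $x$ on the given component. The corresponding loop for $s_-$ has class $\mu U^{-1}$.

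Along each unrolled strand, choose a continuous lift $o(x)\in\tilde Y$ of $(x,s_+(x,1))$. A point with $|\theta|\le\frac\pi2$ occurs twice: *early* at $\theta$, and *late* at $\theta+2\pi$. Choose the lifts to agree at these two occurrences, except on the first strand of each component. There they differ by a lift of the blackboard longitude. We can therefore define $\lambda$ so that
$$o_{\rm late}=\mathbf\Lambda_{ii}\,o_{\rm early}\quad\text{in position }i .$$

An unrolled forward or backward chord $\gamma$ missing the axis, with angles $\varphi_0,\varphi_1$, now has a marking $\gamma^\pm(\varphi_0,\varphi_1)$. At each end, transport $o$ using $s_\pm$ while the direction turns through the given angle and then tilts to $u$. The path $s_\pm(\cdot,u)$ along the chord joins the two resulting lifts of $u$ in their Hopf fibre.

For a chord in a page, $\gamma^+(\varphi,\varphi)=\gamma^-(\varphi,\varphi)$. For a chord through the axis, take $\varphi_0$ near $0$ and $\varphi_1$ near $-\pi$, and use the same points $o$ on both sides. The limits of $\gamma^+$ and $\gamma^-$ then differ by a factor $U^k$. The integer $k$ is constant, because segments crossing the axis form a connected space. Multiplying both $s_\pm$ by $e^{i\theta}$ changes $k$ by $\pm1$. Making this adjustment before choosing $o$, we arrange that
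$$\gamma^+=U\gamma^-\quad\text{for chords through the axis.}\tag{10}$$

*Step 2: degree zero.* Unroll each chord missing the axis so that the mean of the angles $\theta$ at its ends lies in $[0,2\pi)$. If $\alpha$ is its cord for the angles $\varphi_0,\varphi_1$, set
$$\rho(\gamma^+(\varphi_0,\varphi_1))=\psi(\alpha),\qquad \rho(\gamma^-(\varphi_0,\varphi_1))=\iota\psi(\alpha).$$
By (7), this extends equivariantly to all markings. By Lemma 5.3, the two definitions agree on chords in a page.

The middle point of a trisecant lies over $I$, so the chord and its subchords are unrolled compatibly. If the angle at the middle point is $\varphi$, the $+$ side passes it at angle $\varphi+\frac\pi2$. So the $+$ and $-$ sides give the cords $\alpha\alpha'$ and $\alpha m_k\alpha'$, and (8) gives relation (3) in degree zero.

For a short chord, take $\varphi_1$ near $\varphi_0-\pi$. Its cord is constant. The path $\eta_+$ turns from $\varphi_0$ to $\varphi_1$, while $\eta_-$ turns to $\varphi_1+2\pi$. So its value is $1-\mu$ or $1-\mu U^{-1}$, in agreement with $\rho$.

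*Step 3: degree one.* The function $\rho$ is locally constant on the marked points of $\hat X$, except along three families of curves:

- $\Sigma_B$, the chords of mean angle $0$;
- $\Sigma_C$, the chords through the axis that start at $|\theta|<\frac\pi2$;
- $\Sigma_D$, the chords through the axis that end at $|\theta|<\frac\pi2$.

Mark long chords by $\gamma^+$ or $U\gamma^-$, with angles near $(0,-\pi)$, using the late point $o$ whenever there is a choice. Write $i$ and $j$ for the initial and final positions. On $\Sigma_C$, let $v$ be the column which $\psi$ assigns to the second half of the chord. On $\Sigma_D$, let $v$ be the row assigned to the first half. Then (9), (10) and Lemmas 5.2 and 5.3 give the following values.

| Curve | Direction of crossing | Before | After | Weight |
|---|---|---|---|---|
| $\Sigma_B$, forward | early to late | $(\mathbf{LAR})_{ij}$ | $\mathbf A_{ij}$ | $\mathbf B_{ij}$ |
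| $\Sigma_B$, backward | early to late | $(\mathbf L\hat{\mathbf A}\mathbf R)_{ij}$ | $\hat{\mathbf A}_{ij}$ | $\hat{\mathbf B}_{ij}$ |
| $\Sigma_C$ | forward to backward | $(\mathbf{LA}v)_i$ | $(\hat{\mathbf A}v)_i$ | $(\mathbf Cv)_i$ |
| $\Sigma_D$ | backward to forward | $(v\hat{\mathbf A}\mathbf R)_j$ | $(v\mathbf A)_j$ | $(v\mathbf D)_j$ |

In each row, the jump is the differential of the weight. The first two rows fit together along $\Sigma_B$, which misses $Z$. Indeed, for $i\ne j$ the weight is always the late value with $a_{ij}$ replaced by $b_{ij}$, and for $i=j$ it is zero.

The three families meet near the maxima. Choose the removed disks to contain these meeting points. Define $\rho$ of a path to be its weighted intersection with the curves. We assign points of $\Sigma_B$ to the early side and chords through the axis to the forward side. This gives a chain map to $\bar{\mathcal B}$.

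It remains to check (3) on paths, and as in Proposition 4.4 this is a local question. Only trisecants through the axis matter. There one subchord lies in a page, and $\rho$ is constant near it. The other subchord crosses the axis exactly when $p(t)$ does, and lies on the same side of it, since both have the same $J$. The required identity between weights is therefore (8) for the half-cords, multiplied by $\mathbf C$ or $\mathbf D$. So $\rho$ is a DGA map.

*Step 4: critical points.* Before the last perturbation of $K$, the saddles lie on the curves, by the local symmetry $\theta\mapsto-\theta$. We restore this by moving the curves with a small diffeomorphism supported near the saddles, away from $Z$.

Conditions (L1) and (L2) are now immediate. On each arc of $\Sigma_B$ with $i\ne j$, the function $F$ has its minimum at $b_{ij}$, by the convexity in Lemma 5.1. On $\Sigma_C$ and $\Sigma_D$, it is $C^2$-close to $2+\sin^2\theta$, so on each arc its minimum is again at the saddle. The weight involves only that saddle unless an endpoint has $\frac\pi2\le\theta\le\frac{5\pi}6$. There $\sin^2\theta\ge\frac14$, so $F$ exceeds the levels of all saddles. This proves (L3).

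Finally, go once around $e_{ij}$, using the late points $o$. We cross the backward part of $\Sigma_B$ positively, and then $\Sigma_C$ and $\Sigma_D$ negatively. On $\Sigma_C$, the vector $v$ is the $j$th basis column. On $\Sigma_D$, it is row $i$ of $\Phi^L_B$, and changing from the early to the late point $o$ contributes $\mathbf\Lambda_{ii}$. The total weight is
$$(\hat{\mathbf B}-\mathbf C-\mathbf{LD})_{ij}=\partial e_{ij}.$$
Around $f_{ij}$ we cross the forward part of $\Sigma_B$ positively, and then $\Sigma_D$ and $\Sigma_C$ negatively. In the same way, the total is
$$(\mathbf B-\mathbf D-\mathbf{CR})_{ij}=\partial f_{ij}.$$
Thus $\mathcal B^\rho=\mathcal A(B)$, and Proposition 3.6 applies. ∎

### 5.4 Proofs of Theorems 1.3 and 1.5

*Proof of Theorem 1.5.* Let $K$ be any regular link, and choose a braid $B$ whose closure is $K$. By Markov stabilizations, we may assume that the writhe of each component equals the self-linking number of that component of $K$.

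By Lemmas 4.6 and 5.1(a), $K$ is isotopic through links satisfying (R1) to the regular closed braid of Section 5.1. By Propositions 4.5 and 5.4, $\mathcal A(B)$ is stable tame isomorphic to a canonical model of $\mathcal S(K)$, where the basis $\lambda,\mu,U$ is transported along the isotopy. In particular, it is quasi-isomorphic to $\mathcal S(K)$. ∎

*Proof of Theorem 1.3.* If $K$ is generic, then $\ell$ is a good function. By Lemma 4.3, the transverse metrics are open and dense. For each of them, Proposition 4.4 shows that $\mathcal C(K)$ is a DGA and a canonical model of $\mathcal S(K)$. By the preceding proof, it is stable tame isomorphic to $\mathcal A(B)$. ∎

*Proof of Corollary 1.4.* Stable tame isomorphisms survive the specialization $U=\lambda=1$, $\mu=-1$. Under it, every element of $G$ becomes $\pm1$, and every short chord has value $\pm2$. The result follows from Theorem 1.3 and the facts recalled in Section 1.2. ∎
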